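\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\hu}{\widehat{\mathfrak u}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
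\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[The combinatorial lemma at a single argument]{Kostant Degrees and Critical Values: The Combinatorial Lemma at a Single Argument for All Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harder--Raghuram combinatorial lemma detects two adjacent critical arguments by the middle degree in nilradical cohomology. HosseiniJafari extended it to maximal parabolics of split groups with tempered inducing data, and showed that at a real place the middle degree is available for only three families.

This paper proves a lemma for each of the two arguments separately, with no restriction on the group. Let $P=MU$ be a maximal parabolic of a connected real reductive group $G$, and let $e$ be the difference of the ranks of maximal compact subgroups of $G$ and $M$. For essentially unitary cohomological data at a regular point, the lower argument is critical exactly when the Kostant degree is $(\dim U-e)/2$, and the upper argument exactly when it is $(\dim U+e)/2$. Both degrees occur for every $P$. The proof rests on a formula for archimedean pole orders that holds for all parabolics and all irreducible cohomological representations. In the same generality, the paper determines when both arguments are critical, including at singular points. Over a number field, the results apply to all cohomological discrete automorphic representations of the Levi.
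\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The constant term of a cohomological Eisenstein series contains a quotient of Langlands--Shahidi $L$-values at two adjacent arguments. The degree of the associated boundary class is governed by the length of a Kostant representative. This paper shows that the length decides the criticality of each of the two values.

The first result of this kind is the combinatorial lemma of Harder and Raghuram, proved by Weselmann \cite[Lemma~7.14]{HR}. For two blocks of $\GL_N$, it says that both arguments are critical exactly when the length is half the dimension of the unipotent radical. Versions for totally imaginary fields and for orthogonal groups appear in \cite{Ra} and \cite{BR}. HosseiniJafari \cite{HJ} treated all maximal parabolics of split groups, with essentially tempered inducing data. At complex places the equivalence always holds, and one implication was found independently by Raghuram and Zou \cite[Lemma~7.15]{RZ}. At real places the middle degree occurs only for certain parabolics in types $A$, $D_{2m+1}$ and $E_6$. For the others, including every maximal parabolic of a symplectic group, a Kostant coefficient never has two adjacent critical arguments \cite[Theorem~1]{HJ}.

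We show that these remaining parabolics also have a combinatorial lemma. The middle degree separates into two degrees, one for each argument. The three families of \cite{HJ} are the split maximal cases in which the two degrees coincide.

\subsection{Setting}
Let $G$ be a connected reductive group over $\R$ and $P=MU$ a proper parabolic subgroup defined over $\R$. Complex places and products over places are included by restriction of scalars. Let $K_G$ and $K_M$ be maximal compact subgroups of $G(\R)$ and $M(\R)$, and put
\[
 d=\dim U,\qquad e=\rk K_G-\rk K_M .
\]
Let $\cM^M_\mu$ be the irreducible algebraic representation of $M(\C)$ with highest weight $\mu$. Throughout, $\sigma$ is an irreducible admissible representation of $M(\R)$ that is \emph{cohomological}, meaning that
\[
 H^\bullet(\mathfrak m,K_M;\sigma\otimes\cM^M_\mu)\neq0 .
\]
Here $K_M$ is the full compact subgroup. Remark~\ref{rem:signs} treats its identity component.

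Put $\pi=\sigma\otimes\delta_P^{-1/2}$, and let $r$ be the action of ${}^LM$ on the dual nilradical. The archimedean quotient in the constant term is $L(0,\pi,r)/L(1,\pi,r)$. An argument $k\in\{0,1\}$ is \emph{critical} if $L(k,\pi,r)$ and $L(1-k,\pi,r^\vee)$ are finite. For a maximal parabolic of a split group, $L(k,\pi,r)=\prod_jL(jk_P+k,\sigma,r_j)$, where $k_P$ is the evaluation point of \cite{HJ}. Twisting by an algebraic character $\vartheta$ replaces $(\sigma,\mu)$ by the cohomological pair $(\sigma\otimes\vartheta^{-1},\mu+\vartheta)$, so we need no separate shift parameter.

Let $\Psi$ be the set of absolute roots of $U$ and $\rho$ the half-sum of the positive roots of $G$. Put $x=\mu+\rho$ and
\[
 q_\beta=\langle x,\beta^\vee\rangle,\qquad
 \kappa_0=\#\{\beta\in\Psi:q_\beta<0\},\qquad
 \kappa_1=\#\{\beta\in\Psi:q_\beta\le0\}.
\]
By Kostant's theorem \cite{Ko}, $\cM^M_\mu$ occurs in $H^\bullet(\mathfrak u,\cM_\lambda)$ for some dominant weight $\lambda$ of $G$ if and only if $x$ is regular \cite[Prop.~2.1]{HJ}. Then $x=u(\lambda+\rho)$ for a unique Kostant representative $u$, and the degree of occurrence is the \emph{Kostant degree} $\ell(u)=\kappa_0=\kappa_1$. For singular $x$, the numbers $\kappa_0$ and $\kappa_1$ are the least and greatest Kostant degrees of the chambers adjacent to $x$.

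\subsection{Main theorems}
Two of the theorems use the following hypothesis.
\begin{itemize}
\item[(U)] Either $\sigma$ is essentially unitary and $x$ is regular, or $\sigma$ is essentially tempered.
\end{itemize}

\begin{introtheorem}[Combinatorial lemma at a single argument]\label{thm:A}
Let $P$ be maximal and assume \textup{(U)}. Then
\[
 0\text{ is critical}\iff\kappa_0=\frac{d-e}2,\qquad\qquad
 1\text{ is critical}\iff\kappa_1=\frac{d+e}2 .
\]
For every $G$ and every maximal $P$, each of the two degrees is attained by an essentially tempered $\sigma$ with regular $x$.
\end{introtheorem}

Theorem~\ref{thm:single} gives the corresponding equivalence in each Langlands--Shahidi grade of an arbitrary parabolic. The table lists the two degrees in some cases with $e>0$.
\[
\begin{array}{llcc}
\toprule
G&M&\text{lower argument}&\text{upper argument}\\
\midrule
\GL_{n+n'},\ nn'\text{ odd}&\GL_n\times\GL_{n'}&(nn'-1)/2&(nn'+1)/2\\
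\Sp_{2n}&\GL_n&\lfloor n^2/4\rfloor&\lfloor(n+1)^2/4\rfloor\\
\Sp_{2n}&\GL_1\times\Sp_{2n-2}&n-1&n\\
\mathrm U(n,n)&\Res_{\C/\R}\GL_n&n(n-1)/2&n(n+1)/2\\
G_2&\GL_2&2&3\\
E_7&\GL_1\cdot E_6&12&15\\
\bottomrule
\end{array}
\]

The degree conditions are necessary without (U) and without maximality.

\begin{introtheorem}[Pole formula]\label{thm:B}
For every $P$ and every cohomological $\sigma$,
\[
 \ord_{s=0}\frac{L(1-s,\pi,r^\vee)}{L(s,\pi,r)}=\frac{d-e}2-\kappa_0,\qquad
 \ord_{s=1}\frac{L(1-s,\pi,r^\vee)}{L(s,\pi,r)}=\frac{d+e}2-\kappa_1 .
\]
\end{introtheorem}

For a real parabolic $Q$ with Levi $M$, let $\kappa_1(Q)$ count the roots $\beta$ of its unipotent radical with $q_\beta\le0$, keeping $x$ fixed. For regular $x$, these are the Kostant degrees on the associate boundary faces.

\begin{introtheorem}[Adjacent arguments]\label{thm:C}
Let $P$ be arbitrary and assume \textup{(U)}. Both arguments are critical if and only if $\kappa_1(Q)=(d+e)/2$ for every $Q$ with Levi $M$. For regular $x$, this holds if and only if the Kostant degree is independent of $Q$.

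A cohomological $\sigma$ with regular $x$ and two critical arguments exists if and only if $e=0$. When the real Lie algebra of $G$ is simple, the proper parabolics with $e=0$ are the following.
\[
\begin{array}{l|l}
\text{Lie algebra}&\text{Parabolics}\\\hline
\text{complex, or }\mathfrak{sl}_m(\mathbb H)&\text{all}\\
\mathfrak{sl}_N(\R)&\text{those with at most one block of odd size}\\
\mathfrak{so}(p,q),\ pq\text{ odd},\ p+q\ge8&\text{the stabilizer of an isotropic line}\\
\mathfrak e_{6(6)},\ \mathfrak e_{6(-26)}&P_1,\ P_6,\ P_1\cap P_6
\end{array}
\]
\end{introtheorem}

Theorem~\ref{thm:pair} removes (U). It decides the criticality of the pair for every irreducible cohomological representation, by adding one condition on simple reflections. It also shows that the sign test left at the singular wall in \cite[Theorem~3.1]{HJ} is automatically satisfied by cohomological data.

\begin{corollary}[Number fields]\label{cor:intro-global}
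Let $\mathbf P=\mathbf M\mathbf U$ be a maximal $F$-parabolic of any connected reductive group over a number field $F$. Take a discrete automorphic representation of $\mathbf M(\mathbb A_F)$ that is cohomological for a Kostant coefficient of total degree $\ell$. Sum $d$ and $e$ over the archimedean places. Then the lower argument, the upper argument, or both are critical at all archimedean places if and only if $\ell=(d-e)/2$, $\ell=(d+e)/2$, or $\ell=d/2$, respectively.
\end{corollary}

Hypothesis (U) cannot be dropped from Theorem~\ref{thm:A}. Examples~\ref{ex:nonunitary} and~\ref{ex:singular} show that the degree condition can be insufficient for nonunitary $\sigma$ at regular $x$, and for nontempered unitary $\sigma$ at singular $x$. No rationality statement for $L$-values is proved here.

\subsection{Method and earlier work}
Deligne's criterion compares a step of the Hodge filtration with an eigenspace of complex conjugation \cite[\S\S1.3, 1.7]{De}. On the dual nilradical, the first dimension is a Kostant degree. We compute the second from an involution $y$ attached to the Langlands parameter by Adams, Barbasch and Vogan \cite{ABV}. Its conjugacy class is constant on blocks, and we show that its trace on the dual nilradical is $-e$. The class that appears is the odd class familiar from conjectures on Galois representations \cite{BG}, \cite[\S6]{BV}. We identify it using the principal $\SL_2$, as in the description of cohomological parameters by Nair and Prasad \cite{NP}.

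The Gamma-factor test on each orbit of roots is that of \cite[Lemma~3.11]{HJ}. In the split tempered setting at regular $x$, the sum of the two identities in Theorem~\ref{thm:B} is \cite[Cor.~5.3]{HJ}. The signs of the real Weil characters cancel in that sum, and the trace of $y$ is what separates the two arguments. To pass from Theorem~\ref{thm:B} to Theorem~\ref{thm:A}, we use the pairing of roots in \cite[Lemma~17.6]{Sa} and \cite{HJ}, together with the Vogan--Zuckerman classification \cite{VZ}. The condition $e=0$ is the classical condition that $P$ contain a fundamental parabolic \cite[\S1.8]{BC}.

Section~\ref{sec:setup} expresses the local factors in root coordinates, and Section~\ref{sec:odd} proves the pole formula. Sections~\ref{sec:single} and~\ref{sec:pair} treat one argument and two arguments. Section~\ref{sec:global} passes to number fields. Appendix~\ref{app:fixed} counts the fixed roots of maximal parabolics.

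\section{Graded root coordinates and Langlands parameters}\label{sec:setup}

\subsection{Roots, ranks and grades}
Let $X$, $\Phi$ and $\Delta$ be the character lattice, the roots and the simple roots of $G_\C$. Let $c$ be the involution by which $\operatorname{Gal}(\C/\R)$ acts on the based root datum. The parabolic $P$ corresponds to a $c$-stable subset $\Delta_M\subset\Delta$, and $\Psi=\Phi^+\setminus\Phi_M$. Put $\rho_P=\rho-\rho_M$. For $H\in\{G,M\}$, let $w_H$ be the longest element of the Weyl group $W_H$, and set
\[
 \tau_H=w_Hc,\qquad \ell_0(H)=\rk H-\rk K_H,\qquad
 \cF_P=\{\beta\in\Psi:\tau_M\beta=\beta\}.
\]
Thus $e=\ell_0(M)-\ell_0(G)\ge0$.

\begin{lemma}\label{lem:rank}
An involution in $W_Hc$ that fixes no root of $H$ is $W_H$-conjugate to $\tau_H$. The fixed space of $\tau_H$ in $X_\R$ has dimension $\ell_0(H)$. Moreover, $e=0$ if and only if $\cF_P=\varnothing$.
\end{lemma}

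\begin{proof}
Such an involution has an $H$-regular vector in its $(-1)$-eigenspace. It therefore sends some chamber to its negative, which gives the first assertion. Complex conjugation acts on the characters of a Cartan subgroup of $H$ by an involution in $W_Hc$. The Cartan subgroup is fundamental exactly when this involution fixes no root \cite[Prop.~6.70]{Kn}, and its split rank is then $\ell_0(H)$. This gives the second assertion. Finally, $e=0$ means that a fundamental Cartan subgroup of $M$ is fundamental in $G$, and its real roots in $G$ are $\pm\cF_P$.
\end{proof}

Let $\mathfrak a_M^*\subset X_\R$ be the subspace fixed by $W_M$ and $c$. Its elements $\nu$ parametrize the positive characters $|\nu|$ of $M(\R)$, and $\delta_P^{1/2}=|\rho_P|$. Two roots of $\Psi$ have the same \emph{grade} if their coroots agree on $\mathfrak a_M^*$. For maximal $P$ these are the Langlands--Shahidi grades. A \emph{graded subset} $\Omega\subset\Psi$ is a union of grades. It is stable under $W_M$ and $c$.

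Write ${}^LG=\widehat G\rtimes\langle c\rangle$, where $c$ preserves a pinning, and identify $X_\C$ with the Lie algebra of the dual torus $\widehat T$. The root lines $\widehat{\mathfrak g}_{\beta^\vee}$ with $\beta\in\Omega$ span a representation $(r_\Omega,\hu_\Omega)$ of ${}^LM$. For $k\in\{0,1\}$ put
\[
 \kappa_k(\Omega)=\#\{\beta\in\Omega:q_\beta<k\}.
\]
Let $p_k(\Omega)$ and $p_k^\vee(\Omega)$ be the pole orders at $s=k$ of $L(s,\pi,r_\Omega)$ and $L(1-s,\pi,r_\Omega^\vee)$. We call $k$ \emph{critical for $\Omega$} if both vanish. Gamma factors have no zeros, so this is equivalent to criticality for each grade in $\Omega$. We omit $\Omega$ when it equals $\Psi$.

\subsection{The parameter and its Gamma factors}\label{subsec:parameter}
By Wigner's lemma \cite[Ch.~I, Thm.~5.3]{BW}, $\sigma$ has the infinitesimal character of $(\cM_\mu^M)^\vee$. Hence $\pi$ has infinitesimal character $-x$, where $x$ is strictly $M$-dominant. After conjugation, its Langlands parameter $\phi$ on $W_\R=\C^\times\sqcup J\C^\times$ satisfies
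\begin{equation}\label{eq:phi}
 \phi(z)=z^{-x}\,\bar z^{\,-\tau x}\qquad(z\in\C^\times),
\end{equation}
by \cite[Lemma~1]{NP}. Here $\tau\in W_Mc$ is the involution induced by $\phi(J)$, which normalizes $\widehat T$ because $x$ is $M$-regular. In the Langlands classification, $\pi$ comes from a character with differential $-x$ of a Cartan subgroup (or of its usual double cover), and $-\tau$ is the Cartan involution on that subgroup \cite{AV}.

Write
\[
 \tau=w_\sigma\tau_M,\qquad w_\sigma\in W_M .
\]
Let $I(\sigma)\subset\Delta_M$ be the set of simple roots occurring in a reduced expression for $w_\sigma$. Following \cite[Ch.~5]{ABV}, put
\[
 y=\exp(-\pi i x)\,\phi(J)\in{}^LM .
\]
Since $\phi(J)^2=\phi(-1)$, we have $y^2=\exp(-2\pi ix)$. All $q_\beta$ are integers, so $y$ acts on $\widehat{\mathfrak g}$ as an involution. It sends the root line of $\beta^\vee$ to that of $(\tau\beta)^\vee$. If $\tau\beta=\beta$, let $(-1)^{\epsilon_\beta}$, with $\epsilon_\beta\in\{0,1\}$, be the scalar by which $\phi(J)$ acts on this line. Then $y$ acts on it by
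\[
 y_\beta=(-1)^{q_\beta+\epsilon_\beta}.
\]

\begin{lemma}[Pole test]\label{lem:poles}
Let $k\in\{0,1\}$. Each $\tau$-orbit in $\Omega$ contributes $0$ or $1$ to $p_k(\Omega)$ and to $p_k^\vee(\Omega)$. It contributes $1$ exactly in the following cases.
\[
\begin{array}{lll}
\toprule
\text{Orbit}&p_k&p_k^\vee\\
\midrule
\tau\beta\ne\beta&q_\beta\ge k\text{ and }q_{\tau\beta}\ge k&q_\beta<k\text{ and }q_{\tau\beta}<k\\
\tau\beta=\beta&q_\beta\ge k\text{ and }y_\beta=(-1)^k&q_\beta<k\text{ and }y_\beta=-(-1)^k\\
\bottomrule
\end{array}
\]
In particular, both arguments are critical if and only if $q_\beta q_{\tau\beta}<0$ on every two-element orbit, while $q_\beta=0$ and $y_\beta=-1$ on every $\tau$-fixed root.
\end{lemma}

\begin{proof}
We use the archimedean factors of \cite{Kn94}. A two-element orbit with coordinates $q,q'$ spans the representation of $W_\R$ induced from $z^{-q}\bar z^{-q'}$. Its factors in $L(s,\pi,r)$ and $L(1-s,\pi,r^\vee)$ are
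\[
 \Gamma_\C(s-\min(q,q')),\qquad \Gamma_\C(1-s+\max(q,q')).
\]
A fixed root spans the character $\sgn^{\epsilon}|\cdot|^{-q}$, with factors
\[
 \Gamma_\R(s-q+\epsilon),\qquad\Gamma_\R(1-s+q+\epsilon).
\]
The poles of $\Gamma_\C$ lie at the nonpositive integers, and those of $\Gamma_\R$ at the nonpositive even integers. All are simple. This gives the first row. For the second, an even integer $k-q+\epsilon$ is nonpositive exactly when $q\ge k$, and an even integer $1-k+q+\epsilon$ is nonpositive exactly when $q<k$.

A two-element orbit is therefore free of poles for both values of $k$ exactly when one coordinate is negative and the other positive. A fixed root with $q\ne0$ gives a pole for one value of $k$. A fixed root with $q=0$ gives no pole exactly when $y_\beta=-1$.
\end{proof}

\subsection{Unitary inducing data}
We use the following form of \cite[Thms.~5.6 and~6.16]{VZ}. Let $V$ be an irreducible unitary representation of a connected semisimple group with finite center and Cartan involution $\theta$. Suppose $V\otimes E^\vee$ has nonzero cohomology, with $E$ irreducible and finite-dimensional. Then $V=A_{\mathfrak q}(\lambda)$ for a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l+\mathfrak n$. The weight $\lambda$ is the highest weight of $E$ for a Borel subalgebra of $\mathfrak q$, is fixed by $\theta$, and annihilates the coroots of $\mathfrak l$. The Langlands datum of $V$ has its Cartan subalgebra in $\mathfrak l$. Its differential is $\lambda+\rho'$, where $\rho'$ is the half-sum of a positive system containing the roots of $\mathfrak n$.

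\begin{lemma}\label{lem:unitary}
Let $\sigma$ be essentially unitary, and put $\omega=-\frac12(x+\tau_Mx)$.
\begin{enumerate}
\item For every $\alpha\in I(\sigma)$, one has $\langle x,\alpha^\vee\rangle=1$. If $\sigma$ is essentially tempered, then $I(\sigma)=\varnothing$.
\item The weight $\omega$ lies in $\mathfrak a_M^*$, and $\pi\otimes|\omega|^{-1}$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $\sigma$ to $M_{\rm der}(\R)^\circ$ is a finite sum of conjugate irreducible unitary representations. Their Langlands data are restrictions of conjugates of the datum of $\sigma$, and at least one summand is cohomological. Apply the quoted result to that summand, with $E=(\cM^M_\mu)^\vee$ and $\theta=-\tau$.

The differential $\lambda+\rho'$ equals $-\mu-\rho_M$ on the derived algebra. Hence the positive system defining $\rho'$ is $-\Phi_M^+$, and $\lambda=-\mu$ there. The roots of $\mathfrak l$ thus form a standard subsystem $\Phi_I$, and $-\tau$ preserves $\Phi_M^+\setminus\Phi_I$. Since $-\tau_M$ preserves $\Phi_M^+$, we get
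\[
 w_\sigma\Phi_M^+=-\tau\Phi_M^+\supset\Phi_M^+\setminus\Phi_I .
\]
Therefore $w_\sigma\in W_I$ and $I(\sigma)\subset I$. As $\mu$ annihilates the coroots of $I$, this proves the first assertion of (1).

If $\sigma$ is essentially tempered, its parameter is bounded modulo the center, so $x+\tau x$ annihilates the coroots of $M$. Then $-\tau$ preserves $\Phi_M^+$, and $w_\sigma=1$.

On the derived algebra, $\tau_M\mu=w_\sigma^{-1}\tau\mu=-w_\sigma^{-1}\mu=-\mu$. Also $\rho+\tau_M\rho=2\rho_P$. Thus $\omega$ is fixed by $W_M$ and by $\tau_M$, so it lies in $\mathfrak a_M^*$. It agrees with $-x$ on the split center of $M$. Hence $|\omega|$ is the modulus of the central character of $\pi$, which proves (2).
\end{proof}

By the definition of $\omega$,
\begin{equation}\label{eq:center}
 q_\beta+q_{\tau_M\beta}=-2\langle\omega,\beta^\vee\rangle .
\end{equation}
For essentially unitary $\sigma$, the right side depends only on the grade of $\beta$. This identity pairs roots by $\tau_M$, whereas the Gamma factors pair them by $\tau$. The next lemma compares the two pairings. We use $\sgn0=0$.

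\begin{lemma}\label{lem:strings}
Let $\sigma$ be essentially unitary and $\alpha\in I(\sigma)$. Then $\sgn q_{s_\alpha\beta}=\sgn q_\beta$ for all $\beta\in\Psi$ if and only if there is no $\beta\in\Psi$ such that $q_\beta=0$ and one of $\beta^\vee\pm\alpha^\vee$ is a coroot. In particular, under \textup{(U)},
\begin{equation}\label{eq:samesign}
 \sgn q_{\tau\beta}=\sgn q_{\tau_M\beta}\qquad(\beta\in\Psi).
\end{equation}
\end{lemma}

\begin{proof}
The coroots of $\Psi$ form a union of $\alpha^\vee$-strings, and $s_\alpha$ reverses each string. By Lemma~\ref{lem:unitary}(1), the coordinates along a string are consecutive integers. Reversal preserves their signs exactly when the string has one element or has no zero coordinate. This proves the equivalence. Under (U), either no coordinate vanishes or $I(\sigma)$ is empty. In both cases $w_\sigma$ preserves all signs.
\end{proof}

\section{The odd involution and the pole formula}\label{sec:odd}
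Put
\[
 \xi=\exp(-\pi i\rho)\,c\in{}^LM .
\]
Its square is central in $\widehat G$, so it acts on $\widehat{\mathfrak g}$ as an involution. Let $m_k(\Omega)$ be the dimension of its $(-1)^k$-eigenspace on $\hu_\Omega$. This number depends only on the based root datum and $c$. If $G$ is split, it counts the $\beta\in\Omega$ whose coroot has height congruent to $k$ modulo $2$. If $G$ is complex, it equals $|\Omega|/2$.

\begin{theorem}[Graded pole formula]\label{thm:pole}
For every cohomological $\sigma$, every graded subset $\Omega$ and $k\in\{0,1\}$,
\begin{equation}\label{eq:pole}
 p_k^\vee(\Omega)-p_k(\Omega)=\kappa_k(\Omega)-m_k(\Omega).
\end{equation}
Moreover, $m_0(\Psi)=(d-e)/2$ and $m_1(\Psi)=(d+e)/2$.
\end{theorem}

The case $\Omega=\Psi$ is Theorem~\ref{thm:B}. The proof follows Proposition~\ref{prop:odd}, which identifies the conjugacy class of $y$.

\subsection{The trace on the dual nilradical}
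Let $I\subset\Delta$ be $c$-stable, with standard dual Levi $\widehat M_I$, half-sum $\rho_I$ and longest element $w_I$. The pinning defines a principal homomorphism $\iota_I:\SL_2(\C)\to\widehat M_I$, which restricts to the cocharacter $2\rho_I$ on the diagonal torus. Its image commutes with $c$. Put
\[
 n_I=\iota_I\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \xi_I=\exp(-\pi i\rho)\,n_I\,c .
\]
The element $n_I$ negates $\rho_I$, so it normalizes $\widehat T$ and represents $w_I$. Also $n_I^2=\exp(2\pi i\rho_I)$.

\begin{lemma}\label{lem:trace}
The element $\xi_I$ is conjugate to $\xi$ under $\widehat M_I$. Moreover, $\tr(\xi\mid\hu)=-e$.
\end{lemma}

\begin{proof}
The element $h=\exp(-\pi i(\rho-\rho_I))\,c$ commutes with the image of $\iota_I$, and
\[
 \xi=\iota_I\begin{pmatrix}-i&0\\0&i\end{pmatrix}h,\qquad
 \xi_I=\iota_I\begin{pmatrix}0&-i\\-i&0\end{pmatrix}h .
\]
The two matrices have trace zero, so they are conjugate in $\SL_2(\C)$. This proves the first assertion.

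Take $I=\Delta_H$ with $H\in\{G,M\}$. Then $\xi_I$ acts on $X_\C$ by $\tau_H$ and stabilizes no root line of $\widehat{\mathfrak h}$. By Lemma~\ref{lem:rank},
\[
 \tr(\xi\mid\widehat{\mathfrak h})=\tr(\tau_H\mid X_\C)=2\ell_0(H)-\rk G .
\]
The quotient $\widehat{\mathfrak g}/\widehat{\mathfrak m}$ is the sum of $\hu$ and its dual, and an involution has the same trace on both. Hence $2\tr(\xi\mid\hu)=2\ell_0(G)-2\ell_0(M)=-2e$.
\end{proof}

\subsection{Cohomological parameters are odd}
We use two standard facts about real groups.

The first concerns discrete parameters. A packet of relative discrete series is determined by its infinitesimal character and its character on the real points of the connected center. The latter corresponds to the image of the parameter in the $L$-group of that torus \cite[\S\S4, 6]{AV}.

The second concerns blocks. If two irreducible representations of $M(\R)$ with regular infinitesimal character lie in the same block, then their elements $y$ are $\widehat M$-conjugate. Indeed, block equivalence is generated by the occurrence of one irreducible representation in the standard module of another \cite[\S9.2]{Vo}. Such an occurrence forces a closure relation between their orbits in the geometric parameter space \cite[Thm.~1.24 and Cor.~1.25]{ABV}. The conjugacy class of $y$ is constant on each connected component of that space \cite[Ch.~6]{ABV}.

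\begin{proposition}\label{prop:odd}
For every cohomological $\sigma$, the element $y$ is $\widehat M$-conjugate to $\xi$.
\end{proposition}

\begin{proof}
Put $E=(\cM^M_\mu)^\vee$. The hypothesis says that $\operatorname{Ext}^\bullet_{(\mathfrak m,K_M)}(E,\sigma)\ne0$, so $E$ and $\sigma$ lie in the same block. (By the Artin--Rees lemma, $\sigma$ has an injective resolution whose terms are unions of modules of finite length, and one may project this resolution to the block of $\sigma$.) Twisting by $\delta_P^{-1/2}$ multiplies both elements $y$ by the same central element. We may therefore assume $\sigma=E$.

Let $M_0U_0$ be a minimal real parabolic of $M$, of type $I\subset\Delta_M$. The $U_0$-coinvariants of $E$ form the representation $(\cM_\mu^{M_0})^\vee$. By Frobenius reciprocity, $\pi$ embeds in the normalized induction of
\[
 \pi_0=(\cM^{M_0}_\mu)^\vee\otimes|\rho-\rho_I|^{-1}.
\]
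The group $M_0(\R)$ is compact modulo its center, so $\pi_0$ is a relative discrete series representation. Its real exponent is the restriction of $-x$ to the split center of $M_0$, which is strictly antidominant for $U_0$. Thus $\pi$ is the Langlands subrepresentation, and its parameter is that of $\pi_0$.

We claim that this parameter is given by \eqref{eq:phi} with
\begin{equation}\label{eq:finite}
 \tau=w_Ic,\qquad\phi(J)=\exp(\pi i\mu)\,n_I\,c .
\end{equation}
Since $x-\tau x=\mu-\tau\mu+2\rho_I$, we have
\[
 \phi(J)^2=\exp\bigl(\pi i(\mu+\tau\mu+2\rho_I)\bigr)=\exp\bigl(-\pi i(x-\tau x)\bigr)=\phi(-1).
\]
So the formulas define a homomorphism to ${}^LM_0$. It is discrete because $\tau$ negates all roots of $M_0$, and its infinitesimal character is $-x$.

Let $S$ be the connected center of $M_0$. The element $n_I$ has trivial image in ${}^LS$. For an algebraic character $\nu$ of $S(\C)$, the parameter of $\nu|_{S(\R)}$ is $z\mapsto z^\nu\bar z^{c\nu}$, $J\mapsto\exp(\pi i\nu)c$. This follows by functoriality from the identity character of $\C^\times=(\Res_{\C/\R}\mathbb G_m)(\R)$. Hence the image of \eqref{eq:finite} in ${}^LS$ corresponds to $\mu^{-1}|\rho-\rho_I|^{-1}$, which is the character of $S(\R)$ on $\pi_0$. The first fact above proves the claim.

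It follows that $y=\exp(-\pi ix)\exp(\pi i\mu)n_Ic=\xi_I$. Lemma~\ref{lem:trace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pole}]
Let $O\subset\Omega$ be a $\tau$-orbit, and let $\hu_O$ be the span of its root lines. If $O$ has two elements, $y$ exchanges the two lines and has each eigenvalue $\pm1$ once. Both rows of Lemma~\ref{lem:poles} then show that $O$ contributes
\[
 \#\{\beta\in O:q_\beta<k\}-\dim\ker\bigl(y-(-1)^k\mid\hu_O\bigr)
\]
to $p_k^\vee(\Omega)-p_k(\Omega)$. Sum over the orbits and replace $y$ by $\xi$, using Proposition~\ref{prop:odd}. This gives \eqref{eq:pole}. Finally, $m_0(\Psi)+m_1(\Psi)=d$, and $m_0(\Psi)-m_1(\Psi)=-e$ by Lemma~\ref{lem:trace}.
\end{proof}

Computing the trace of $y$ on root lines gives a further identity, valid for every cohomological $\sigma$:
\begin{equation}\label{eq:trace}
 \sum_{\beta\in\Psi,\ \tau\beta=\beta}y_\beta=-e .
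\end{equation}

\section{The combinatorial lemma at a single argument}\label{sec:single}
The pole formula computes a difference of two pole orders. For unitary data, at most one of them is nonzero in each grade.

For essentially unitary $\sigma$, call a graded subset $\Omega$ \emph{aligned} if $\sgn\langle\omega,\beta^\vee\rangle$ is constant on $\Omega$. A single grade is always aligned. If $P$ is maximal, then $\omega$ is a multiple of $\rho_P$ modulo characters of $G$, so $\Psi$ is aligned.

\begin{theorem}[Criticality of one argument]\label{thm:single}
Let $P$ be arbitrary, assume \textup{(U)}, and let $\Omega$ be aligned. For $k\in\{0,1\}$,
\[
 p_k(\Omega)+p_k^\vee(\Omega)=|\kappa_k(\Omega)-m_k(\Omega)| .
\]
In particular, $k$ is critical for $\Omega$ if and only if $\kappa_k(\Omega)=m_k(\Omega)$.
\end{theorem}

\begin{proof}
Suppose $p_k(\Omega)>0$. By Lemma~\ref{lem:poles}, some $\beta\in\Omega$ has $q_\beta\ge k$ and $q_{\tau\beta}\ge k$. For an integer $q$, the condition $q\ge k$ depends only on $\sgn q$. Hence \eqref{eq:samesign} gives $q_{\tau_M\beta}\ge k$, and \eqref{eq:center} gives
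\[
 \langle\omega,\beta^\vee\rangle\le-k .
\]
In the same way, if $p_k^\vee(\Omega)>0$, then some $\beta'\in\Omega$ has $q_{\beta'},q_{\tau_M\beta'}\le k-1$, so that
\[
 \langle\omega,\beta'^\vee\rangle\ge1-k .
\]
For either value of $k$, these two pairings have different signs. Alignment therefore forces one of the two pole orders to vanish. Now apply \eqref{eq:pole}.
\end{proof}

Taking $\Omega=\Psi$ proves the equivalences in Theorem~\ref{thm:A}. Its existence assertion is proved in Section~\ref{subsec:existence}.

\subsection{The bottom degree}
Put $q_0(H)=\frac12(\dim H(\R)/K_H-\ell_0(H))$. This is the lowest degree in which tempered representations have cohomology \cite[Ch.~III, \S5]{BW}. Since $\dim G(\R)/K_G=d+\dim M(\R)/K_M$, we have $q_0(G)-q_0(M)=(d+e)/2$.

Li and Schwermer proved that regular Eisenstein classes with tempered inducing data have degree at least $q_0(G)$ \cite{LS}. The next corollary computes the excess.

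\begin{corollary}\label{cor:bottom}
Let $P$ be arbitrary, $\sigma$ essentially unitary and $x=u(\lambda+\rho)$ regular. Suppose $\langle\omega,\beta^\vee\rangle\ge0$ for all $\beta\in\Psi$. Then
\[
 q_0(M)+\ell(u)=q_0(G)-\ord_{s=0}L(s,\pi,r^\vee).
\]
Thus a Levi class of degree $q_0(M)$ has boundary degree $q_0(G)$ if and only if the upper argument is critical.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:single} shows that $p_1>0$ would force $\langle\omega,\beta^\vee\rangle\le-1$ for some $\beta$. Hence $p_1=0$, and \eqref{eq:pole} gives $\ell(u)=(d+e)/2+p_1^\vee$.
\end{proof}

\subsection{Sharpness and sign twists}

\begin{example}[A nonunitary representation at a regular point]\label{ex:nonunitary}
Take $G=\GL_3$, $M=\GL_2\times\GL_1$, $\mu=(0,-2;0)$ and $\sigma=(\cM^M_\mu)^\vee$. The coordinates are $2$ and $-1$. Thus $d=2$, $e=0$, and the Kostant degree is $d/2$. By \eqref{eq:finite}, however, $L(s,\pi,r)=\Gamma_\R(s-2)\Gamma_\R(s+1)$, which has a pole at $0$.
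\end{example}

\begin{example}[A nontempered representation at a singular point]\label{ex:singular}
Take $G=\Sp_4$, $M=\GL_1\times\SL_2$, $\mu=(-2;0)$ and $\sigma=(\cM^M_\mu)^\vee$. Then $\pi$ is the trivial representation and the coordinates are $-1,0,1$. Here $d=3$, $e=1$, $\kappa_0=1$ and $\kappa_1=2$, so both degree conditions hold. But $L(s,\pi,r)=\Gamma_\R(s-1)\Gamma_\R(s)\Gamma_\R(s+1)$ has poles at both $0$ and $1$.
\end{example}

\begin{remark}[The connected compact subgroup]\label{rem:signs}
Suppose only that $\sigma\otimes\cM_\mu^M$ has nonzero $(\mathfrak m,K_M^\circ)$-cohomology. The abelian group $K_M/K_M^\circ$ acts on this cohomology, so a twist of $\sigma$ by a character of that group is cohomological in our sense. The twist changes neither $x$ nor $\tau$. Hence \eqref{eq:pole} and Theorem~\ref{thm:single} hold for $\sigma$, with $m_k(\Omega)$ computed from $y$ in place of $\xi$.

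For example, the absolute-value twist of \cite[Remark~3.12]{HJ} at the shift $b$ differs from the algebraic twist by the sign $(-1)^{jb}$ in grade $j$. This exchanges $m_0$ and $m_1$ in the grades where $jb$ is odd. At regular $x$, Lemma~\ref{lem:poles} shows that criticality of the pair depends only on $x$ and $\tau$. The assertions of Theorem~\ref{thm:C} for regular $x$ therefore hold under either convention.
\end{remark}

\section{Adjacent arguments and the classification}\label{sec:pair}

\subsection{The criterion for all irreducible representations}
The following theorem assumes neither unitarity nor regularity.

\begin{theorem}[Criticality of the pair]\label{thm:pair}
Let $P$ be arbitrary and $\sigma$ cohomological. Both arguments are critical if and only if the following conditions hold.
\begin{enumerate}
\item Exactly $e$ roots $\beta\in\Psi$ have $q_\beta=0$.
\item $\sgn q_{\tau_M\beta}=-\sgn q_\beta$ for all $\beta\in\Psi$.
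\item $\sgn q_{s_\alpha\beta}=\sgn q_\beta$ for all $\beta\in\Psi$ and $\alpha\in I(\sigma)$.
\end{enumerate}
\end{theorem}

The first two conditions concern only the coefficient. The representation enters only through the set $I(\sigma)$. The main step is to separate these two parts.

\begin{lemma}\label{lem:separate}
Conditions \textup{(2)} and \textup{(3)} together are equivalent to
\begin{equation}\label{eq:opposite}
 \sgn q_{\tau\beta}=-\sgn q_\beta\qquad(\beta\in\Psi).
\end{equation}
\end{lemma}

\begin{proof}
Under (3), the element $w_\sigma$ preserves signs, so (2) is equivalent to \eqref{eq:opposite}. It remains to deduce (3) from \eqref{eq:opposite}.

Put $D=\sum_{\beta\in\Psi}\sgn(q_\beta)\,\beta$. For $\alpha\in\Delta_M$, the reflection $s_\alpha$ permutes $\Psi$, and so
\[
 2\langle D,\alpha^\vee\rangle
 =\sum_{\beta\in\Psi}\bigl(\sgn q_\beta-\sgn q_{s_\alpha\beta}\bigr)\langle\beta,\alpha^\vee\rangle .
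\]
The difference $q_\beta-q_{s_\alpha\beta}=\langle x,\alpha^\vee\rangle\langle\alpha,\beta^\vee\rangle$ has the sign of $\langle\beta,\alpha^\vee\rangle$. Every summand is therefore nonnegative. Hence $D$ is $M$-dominant, and $\langle D,\alpha^\vee\rangle=0$ exactly when $s_\alpha$ preserves all signs.

By \eqref{eq:opposite}, $D=-\tau D=w_\sigma(-\tau_MD)$. Both $D$ and $-\tau_MD$ are $M$-dominant, so they are equal and $w_\sigma$ fixes $D$. The stabilizer of a dominant vector is generated by the simple reflections that fix it. Thus $\langle D,\alpha^\vee\rangle=0$ for all $\alpha\in I(\sigma)$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $Z=\{\beta\in\Psi:q_\beta=0\}$. Suppose both arguments are critical. By Lemma~\ref{lem:poles}, \eqref{eq:opposite} holds, $Z$ is the set of $\tau$-fixed roots in $\Psi$, and $y_\beta=-1$ on $Z$. Then \eqref{eq:trace} gives (1), and Lemma~\ref{lem:separate} gives (2) and (3).

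Conversely, (2) and (3) give \eqref{eq:opposite}, so every $\tau$-fixed root of $\Psi$ lies in $Z$. By (1), the sum in \eqref{eq:trace} has at most $e$ terms, each equal to $\pm1$. Its value is $-e$. Hence every root of $Z$ is fixed and has $y_\beta=-1$. The two-element orbits then avoid $Z$ and have opposite signs. Lemma~\ref{lem:poles} shows that both arguments are critical.
\end{proof}

\begin{remark}[The signs at the wall]
If $P$ is maximal, then $|\cF_P|=e$ by Lemma~\ref{lem:fixed}. For essentially tempered cohomological $\sigma$, equation \eqref{eq:trace} therefore gives
\[
 \epsilon_\beta\equiv q_\beta+1\pmod2\qquad(\beta\in\cF_P).
\]
In particular, all fixed lines are odd at the wall. This accounts for the separate computations for the Klingen, Siegel and $G_2$ parabolics in \cite[\S\S3.5--3.6]{HJ}.
\end{remark}

For unitary data, conditions (1) and (2) become conditions on degrees. Write $\Psi_Q$ for the roots of the unipotent radical of $Q$, and $\overline Q$ for the opposite parabolic.

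\begin{corollary}\label{cor:associate}
Let $\sigma$ be essentially unitary. Choose a real parabolic $Q_0$ with Levi $M$ such that $\langle\omega,\beta^\vee\rangle\ge0$ on $\Psi_{Q_0}$. Conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:pair} together are equivalent to each of the following:
\begin{enumerate}
\item[(a)] $\kappa_1(Q)=(d+e)/2$ for every $Q$ with Levi $M$;
\item[(b)] $\kappa_1(Q_0)=\kappa_1(\overline Q_0)=(d+e)/2$.
\end{enumerate}
If $x$ is regular, they are also equivalent to $\kappa_1(Q_0)=\kappa_1(\overline Q_0)$. Condition \textup{(3)} is automatic under \textup{(U)}.
\end{corollary}

\begin{proof}
Each $\Psi_Q$ is $\tau_M$-stable and contains exactly one of $\pm\beta$ for every $\beta\in\Psi$. So (1) and (2) are unchanged when $\Psi$ is replaced by $\Psi_Q$. They say that $\Psi_Q$ has $e$ zero coordinates and that $\tau_M$ exchanges its positive and negative ones. This gives (a), and hence (b).

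For the converse, note that
\[
 \kappa_1(\overline Q_0)-\kappa_1(Q_0)=\frac12\sum_{\beta\in\Psi_{Q_0}}\bigl(\sgn q_\beta+\sgn q_{\tau_M\beta}\bigr).
\]
By \eqref{eq:center}, every summand is nonpositive. Equality of the two degrees therefore gives (2). The number of zero coordinates is $\kappa_1(Q_0)+\kappa_1(\overline Q_0)-d$, so (b) gives (1). If $x$ is regular, then (2) forces $\cF_P=\varnothing$, and (1) follows from Lemma~\ref{lem:rank}. The last assertion follows from Lemmas~\ref{lem:unitary}(1) and~\ref{lem:strings}.
\end{proof}

\subsection{Existence and classification}\label{subsec:existence}
The following construction adapts \cite[Prop.~3.4]{HJ} to allow fixed roots.

\begin{proposition}\label{prop:existence}
For every $P$ and either sign, there is an essentially tempered cohomological $\sigma$ such that $x$ is regular, $\omega\in\R\rho_P$, and the Kostant degree is $(d\pm|\cF_P|)/2$.
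\end{proposition}

\begin{proof}
The $(-1)$-eigenspace of $\tau_M$ contains $\rho_M$, and a coroot vanishes on this eigenspace only if it is $\tau_M$-fixed. Choose a rational, strictly $M$-dominant $x_0$ in it with $\langle x_0,\beta^\vee\rangle\ne0$ for all $\beta\in\Psi\setminus\cF_P$. Take a small rational $t\ne0$, and then a large and sufficiently divisible integer $N$. Put $\mu=N(x_0+t\rho_P)$.

This weight is integral and $M$-dominant, and $x+\tau_Mx=2(1+Nt)\rho_P$. Each two-element $\tau_M$-orbit has coordinates of opposite signs, and each fixed coordinate has the sign of $t$. Thus $x$ is regular, with Kostant degree $(d-\sgn(t)|\cF_P|)/2$.

Since $-\tau_M\mu=\mu$ on the derived algebra, the restriction of $\cM^M_\mu$ to that algebra is invariant under the Cartan involution. A $\theta$-stable Borel subalgebra then gives an irreducible tempered representation of $M_{\rm der}(\R)^\circ$ with nonzero cohomology for this coefficient \cite[Thms.~5.3, 5.5 and~6.16]{VZ}. Its central character is that of $(\cM_\mu^M)^\vee$. Extend it to $M(\R)^\circ$ by the central character of $(\cM_\mu^M)^\vee$, and induce to $M(\R)$. By Shapiro's lemma, some irreducible summand $\sigma$ is cohomological.
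\end{proof}

For maximal $P$ we have $|\cF_P|=e$ by Lemma~\ref{lem:fixed}. The proposition therefore completes the proof of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The degree criteria follow from Theorem~\ref{thm:pair} and Corollary~\ref{cor:associate}. If both arguments are critical at a regular $x$, condition (1) of Theorem~\ref{thm:pair} gives $e=0$. Conversely, if $e=0$, then $\cF_P=\varnothing$. Proposition~\ref{prop:existence} gives data of Kostant degree $d/2$ for which $\Psi$ is aligned, and Theorem~\ref{thm:single} shows that both arguments are critical.

It remains to solve $\ell_0(M)=\ell_0(G)$ for simple Lie algebras. For complex groups the equality always holds. In general $\ell_0(M)$ is at least the dimension of the split center of $M$, so we need $\ell_0(G)>0$. The absolutely simple real Lie algebras with this property are $\mathfrak{sl}_N(\R)$ with $N\ge3$, $\mathfrak{sl}_m(\mathbb H)$ with $m\ge2$, $\mathfrak{so}(p,q)$ with $pq$ odd and $p+q\ge8$, $\mathfrak e_{6(6)}$ and $\mathfrak e_{6(-26)}$.

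The values $\ell_0(\GL_n(\R))=\lceil n/2\rceil$ and $\ell_0(\GL_n(\mathbb H))=n$ settle the first two families. In the orthogonal case $\ell_0(G)=1$, so $P$ must be maximal. The stabilizer of an isotropic $n$-plane has Levi $\GL_n(\R)\times\SO(p-n,q-n)$. Its invariant $\ell_0$ is $\lceil n/2\rceil$ for odd $n$ and $n/2+1$ for even $n$, which equals $1$ only for $n=1$.

For both forms of $E_6$, the involution $c$ is trivial and $\ell_0(G)=2$. Deleting node $1$ or $6$ gives a Levi of type $D_5$ with $\ell_0=2$. Deleting any other node gives type $A_5$, $A_1A_4$ or $A_1A_2A_2$, each with $\ell_0=3$. Since $\ell_0$ does not decrease on passing to a smaller Levi, the only further candidate is $P_1\cap P_6$. Its Levi has type $D_4$ with a two-dimensional split center, so $\ell_0=2$. All three parabolics are defined over $\R$ in both forms.
\end{proof}

\section{Number fields}\label{sec:global}
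Let $\mathbf G$ be a connected reductive group over a number field $F$, and let $\mathbf P=\mathbf M\mathbf U$ be a proper $F$-parabolic. We apply the preceding sections to $G=(\Res_{F/\Q}\mathbf G)_\R$ and the corresponding $P=MU$. By inductivity of local factors, $L(s,\pi,r)$ is the product of the archimedean factors over the places of $F$. The integers $d$, $e$ and $\kappa_k$ are sums over these places. The real parabolic $P$ is usually not maximal, even when $\mathbf P$ is.

Put $\mathfrak a_{\mathbf M}^*=X^*(\mathbf M)_F\otimes\R\subset\mathfrak a_M^*$. An \emph{$F$-grade} is the set of all roots in $\Psi$ whose coroots have a given restriction to $\mathfrak a_{\mathbf M}^*$. For maximal $\mathbf P$, the $F$-grades index the global Langlands--Shahidi factors. By a discrete automorphic representation we mean an irreducible constituent of the unitary discrete spectrum of $\mathbf M(\mathbb A_F)$, twisted by $|\nu|$ for some $\nu\in\mathfrak a_{\mathbf M}^*$.

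\begin{theorem}[Global combinatorial lemma]\label{thm:global}
Let $\sigma$ be the archimedean component of a discrete automorphic representation of $\mathbf M(\mathbb A_F)$. Suppose that $\sigma$ is cohomological and that $x$ is regular.
\begin{enumerate}
\item For an $F$-grade $\Omega$ and $k\in\{0,1\}$, the argument $k$ is critical for $\Omega$ at every archimedean place if and only if $\kappa_k(\Omega)=m_k(\Omega)$. If $\mathbf P$ is maximal, the same holds for $\Omega=\Psi$.
\item Both arguments are critical at every archimedean place if and only if the total Kostant degree is the same for all $F$-parabolics with Levi $\mathbf M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The representation $\pi\otimes|\nu-\rho_P|^{-1}$ is unitary. Thus (U) holds, and Lemma~\ref{lem:unitary}(2) gives $\omega=\nu-\rho_P\in\mathfrak a_{\mathbf M}^*$. Every $F$-grade is therefore aligned. If $\mathbf P$ is maximal, then $\mathfrak a_{\mathbf M}^*$ is spanned by $\rho_P$ and the characters of $\mathbf G$, so $\Psi$ is aligned. Theorem~\ref{thm:single} gives (1).

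The weight $\omega$ lies in the closed positive chamber of some $F$-parabolic with Levi $\mathbf M$. We may use this parabolic as $Q_0$ in Corollary~\ref{cor:associate}, and its opposite is also defined over $F$. That corollary and Theorem~\ref{thm:pair} give (2).
\end{proof}

For maximal $\mathbf P$, the two degrees in (2) are $\ell$ and $d-\ell$. Together with the values of $m_k(\Psi)$ in Theorem~\ref{thm:pole}, this proves Corollary~\ref{cor:intro-global}.

\appendix
\section{Fixed roots of maximal parabolics}\label{app:fixed}
In the main theorems, the following lemma is needed only for the existence assertion of Theorem~\ref{thm:A}. Its split case is \cite[Lemma~A.1 and Theorem~3.5]{HJ}.

\begin{lemma}\label{lem:fixed}
If $P$ is a maximal real parabolic, then the roots in $\cF_P$ are pairwise orthogonal and $|\cF_P|=e$.
\end{lemma}

\begin{proof}
The set $\Delta\setminus\Delta_M$ is a single $c$-orbit. If it meets two irreducible components, then $\tau_M$ exchanges them and $\cF_P$ is empty. Otherwise we may assume $\Phi$ irreducible. If $c$ acts trivially on $\Phi$, then $\cF_P$ is the set of positive roots fixed by the longest element of a maximal parabolic subgroup of the Weyl group. These roots are pairwise orthogonal by \cite[Lemma~A.1]{HJ}. Three outer types remain. We write $\varepsilon_i$ for the standard coordinates.

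\emph{Type $A_{N-1}$.} The omitted nodes are $n$ and $N-n$, with $n\le N/2$. The involution $-\tau_M$ exchanges $\varepsilon_i$ and $\varepsilon_{N-n+i}$ for $i\le n$, and fixes the other coordinates. Thus $\cF_P$ consists of the orthogonal roots $\varepsilon_i-\varepsilon_{N-n+i}$ with $i\le n$.

\emph{Type $D_N$.} Either a node $n\le N-2$ is omitted, or the last two nodes are omitted and we put $n=N-1$. Then $\tau_M$ reverses $\varepsilon_1,\dots,\varepsilon_n$, negates $\varepsilon_{n+1},\dots,\varepsilon_{N-1}$, and sends $\varepsilon_N$ to $\pm\varepsilon_N$. The fixed positive roots are the sums $\varepsilon_i+\varepsilon_{n+1-i}$ with $i\le n/2$, together with $\varepsilon_{(n+1)/2}\pm\varepsilon_N$ when $n$ is odd and $\varepsilon_N$ is fixed. They are pairwise orthogonal.

\emph{Type $E_6$.} On the root span, $-\tau_M=w_Mw_G$ is an involution in the Weyl group. Let $V$ be its $(-1)$-eigenspace. For the omitted orbits $\{2\}$, $\{4\}$, $\{1,6\}$ and $\{3,5\}$, the dimension of $V$ is $1$, $3$, $2$ and $3$, respectively. The involution fixes $V^\perp$ pointwise, so it belongs to the Weyl group of $\Phi\cap V=\pm\cF_P$, on which it acts by $-1$. A simply laced system of rank at most three whose Weyl group contains $-1$ is a product of copies of $A_1$. This proves orthogonality.

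Finally, put $\tau'=\tau_M\prod_{\beta\in\cF_P}s_\beta$. This is an involution in $W_Gc$. Its fixed space is the orthogonal complement of $\cF_P$ in the fixed space of $\tau_M$, and it contains no root. Lemma~\ref{lem:rank} gives $\ell_0(G)=\ell_0(M)-|\cF_P|$.
\end{proof}

\begin{thebibliography}{ABV}

\bibitem[ABV]{ABV} J.~Adams, D.~Barbasch and D.~A. Vogan, Jr., \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[AV]{AV} J.~Adams and D.~A. Vogan, Jr., \emph{Contragredient representations and characterizing the local Langlands correspondence}, Amer. J. Math. 138 (2016); arXiv:1201.0496.

\bibitem[BV]{BV} N.~Bergeron and A.~Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu 12 (2013).

\bibitem[BR]{BR} C.~Bhagwat and A.~Raghuram, \emph{Eisenstein cohomology for orthogonal groups and the special values of $L$-functions for $\GL_1\times\mathrm O(2n)$}, arXiv:2005.01062.

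\bibitem[BC]{BC} A.~Borel and W.~Casselman, \emph{$L^2$-cohomology of locally symmetric manifolds of finite volume}, Duke Math. J. 50 (1983).

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BG]{BG} K.~Buzzard and T.~Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, in Automorphic forms and Galois representations, Vol.~1, Cambridge Univ. Press, 2014.

\bibitem[De]{De} P.~Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, Part~2, Amer. Math. Soc., 1979.

\bibitem[HR]{HR} G.~Harder and A.~Raghuram, \emph{Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Stud. 203, Princeton Univ. Press, 2020.

\bibitem[HJ]{HJ} F.~HosseiniJafari, \emph{Eisenstein cohomology and critical values of certain $L$-functions: a root-theoretic combinatorial lemma}, arXiv:2611.31920.

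\bibitem[Kn1]{Kn94} A.~W. Knapp, \emph{Local Langlands correspondence: the Archimedean case}, Proc. Sympos. Pure Math. 55, Part~2, Amer. Math. Soc., 1994.

\bibitem[Kn2]{Kn} A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progr. Math. 140, Birkh\"auser, 2002.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[LS]{LS} J.-S. Li and J.~Schwermer, \emph{On the Eisenstein cohomology of arithmetic groups}, Duke Math. J. 123 (2004).

\bibitem[NP]{NP} A.~N. Nair and D.~Prasad, \emph{Cohomological representations for real reductive groups}, J. Lond. Math. Soc. 104 (2021); arXiv:1904.00694.

\bibitem[Ra]{Ra} A.~Raghuram, \emph{Eisenstein cohomology for $\GL(N)$ and the special values of Rankin--Selberg $L$-functions over a totally imaginary number field}, arXiv:2207.03393.

\bibitem[RZ]{RZ} A.~Raghuram and X.~Zou, \emph{An arithmetic property of intertwining operators for real reductive groups}, arXiv:2610.40261.

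\bibitem[Sa]{Sa} L.~Saper, \emph{$\mathcal L$-modules and micro-support}, arXiv:math/0112251.

\bibitem[Vo]{Vo} D.~A. Vogan, Jr., \emph{Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[VZ]{VZ} D.~A. Vogan, Jr. and G.~J. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\end{thebibliography}
\end{document}
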